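\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\eb}{\mathfrak{b}}
\newcommand{\ec}{\mathfrak{c}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ef}{\mathfrak{f}}
\newcommand{\eh}{\mathfrak{h}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
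\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}\ }{\mbox{}\hspace*{\fill}$\Box$\medskip}
\begin{document}
\title{Lichtenbaum's formula for foliated flows on generalized solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lichtenbaum's conjecture \cite{Li} describes the zeta function of an arithmetic scheme at $s=0$ by means of finitely generated cohomology groups with compact supports and the cup product with a class $\psi$ of degree one. Deninger \cite{D1} proposed a counterpart for a space $X$ with a foliation $\Fh$ of codimension one and a transversal flow which permutes the leaves. Here $\psi\in H^1(X,\R)$ measures time along the flow, and the zeta function $\zeta_R$ counts closed orbits. With $D=\psi\cup\,$, bases $\ef^i$ of $H^i_c(X,\Z)/\tors$, and $\zeta_R^*$ denoting the leading coefficient, the assertions are:
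\begin{gather}
\text{the complex } (H^\bullet_c(X,\R),D) \text{ is acyclic},\label{La}\\
\ord_{s=0}\zeta_R(s)=\sum_i(-1)^i\,i\,\rk H^i_c(X,\Z),\label{Lb}\\
\zeta_R^*(0)=\pm\prod_i|H^i_c(X,\Z)_\tors|^{(-1)^i}\big/\det(H^\bullet_c(X,\R),D,\ef^\bullet).\label{Lc}
\end{gather}
He proved them, with the sign $+$, for isometric flows on closed oriented manifolds of odd dimension, provided that certain regularized determinants exist. He also explained that the better models for schemes are generalized solenoids, whose compactifications may carry fixed points. His proof rests on the Cheeger--M\"uller theorem and does not reach such spaces.

In this note we prove a form of Lichtenbaum's conjecture for generalized solenoids, compact or not (theorem \ref{main}). We ask that $\psi$ be defined, that the flow contract the totally disconnected direction, and that infinity be attracting. On a closed manifold all three conditions hold automatically. We make no assumption on the dynamics along the leaves, on the closed orbits or on regularized determinants. The groups $H^i_c(X,\Z)$ turn out to be finitely generated. The map $D$ is the first differential of a spectral sequence which always ends at zero, and this spectral sequence gives the order and the leading coefficient. In particular \eqref{La} alone implies \eqref{Lb} and \eqref{Lc}. There are corresponding formulas at all other points $s$.

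For closed oriented manifolds we deduce that \eqref{La}--\eqref{Lc} hold as soon as the flow distorts forms sublinearly, and we make Deninger's theorem unconditional (theorem \ref{slow}). Section \ref{sec:ex} shows that the hypotheses are needed. Linear distortion does not suffice. The uncorrected statements \eqref{La} and \eqref{Lb} fail on a compact three-dimensional solenoid whose flow is conformal of weight one. None of our three conditions can be omitted, even from the corrected statement. Two limitations remain: our systems have finitely generated period groups, and at $s\ne0$ the leading coefficient is determined only up to units of the coefficient ring.

For flows with a cross section on compact manifolds, the identification of $\zeta_R$ with a Reidemeister torsion is due to Fried \cite{Fr}; see also \cite{Hut}. The spectral sequence goes back to Novikov and Farber, cf.\ \cite{No}. Its use for singularities of torsions and for leading terms is familiar from \cite{Fa} and \cite{BV}. For closed manifolds theorem \ref{main} is essentially a combination of these ideas. For solenoids, cohomological formulas for zeta functions are known in expanding situations, as in \cite{AP}, and Leichtnam \cite{Le} proved a trace formula on leafwise cohomology for certain laminations with $p$-adic transversal. Regularized determinants for isometric flows on three-manifolds are treated by Kim \cite{Ki} and by \'Alvarez L\'opez, Kim and Morishita \cite{AKM}.

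The difficulty with a solenoid is that it is not locally connected, so the Lefschetz--Hopf theorem does not apply. Without hyperbolicity there is also no Markov partition to fall back on. Our main step is to realize the return map as an attractor in a space of probability measures, without changing any fixed point index. Thickening a space by measures is an idea from \cite{AAF}. Lemma \ref{chain} is a one-sided form of the plaque expansiveness of \cite{HPS}, and our compactification by a torus resembles the construction in \cite{MRS}. For Lefschetz formulas in the \v Cech cohomology of attractors compare \cite{HRS}.

\section{Determinants of spectral sequences}

For a finite dimensional complex $(V^\bullet,D)$ over a field put $\det V^\bullet=\bigotimes_i(\det V^i)^{(-1)^i}$. Choose bases $\ec^i$ of $DV^{i-1}$, preimages $\tilde\ec^i\subset V^i$ of $\ec^{i+1}$, and cocycles $\eh^i$ representing a basis of $H^i(V^\bullet)$. Sending the element determined by the bases $(\ec^i,\eh^i,\tilde\ec^i)$ to the one determined by the $\eh^i$ gives an isomorphism
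\begin{equation}\label{detiso}
\det V^\bullet\longrightarrow\det H^\bullet(V^\bullet).
\end{equation}
Up to sign it does not depend on the choices.

Now let $(E_r^\bullet,D_r)_{r\ge1}$ be finite dimensional complexes over $\C$ with $E_{r+1}=H(E_r,D_r)$ and $E_r=0$ for large $r$. Composing the maps \eqref{detiso} gives an isomorphism $\det E_1^\bullet\to\C$. For bases $\ef^i$ of the $E^i_1$ we write
\[
\det(E,\ef^\bullet)\in\C^*/\pm1
\]
for the image of $\ef^\bullet$. If $E_2=0$, its absolute value is the number $\det(E_1^\bullet,D_1,\ef^\bullet)$ of \cite{D1} which occurs in \eqref{Lc}.

Let $A\subset\C$ be a principal ideal domain. For a torsion module $T\cong\bigoplus_jA/a_j$ put $|T|=\prod_ja_j$, which is well defined modulo $A^*$. The following piece of linear algebra is a variant of the calculations in \cite{Fa}, \cite{BV}.

\begin{prop}\label{alg}
Let $C^\bullet$ be a bounded complex of finitely generated free $\C[[x]]$-modules with given bases, and let $\Phi$ be an endomorphism with $\det(1-\Phi\,|\,C^i)\neq0$ for all $i$. Assume that the matrices of $\Phi$ and of the differential have constant terms in $A$. Put
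\[
\zeta=\prod_i\det(1-\Phi\,|\,C^i)^{(-1)^{i+1}}.
\]
Let $Q^i=C^i\oplus C^{i-1}$ be the cone of $1-\Phi$, with $d(a,b)=(da,(1-\Phi)a-db)$, and let $Q_A$ be the complex of free $A$-modules given by the constant terms. Then the Bockstein spectral sequence of $Q$, which starts with $E_1=H(Q/xQ)$, ends at zero, and
\[
\ord_{x=0}\zeta=\sum_{r\ge1}\sum_i(-1)^i\,i\dim E_r^i .
\]
For bases $\ef^i$ of $H^i(Q_A)/\tors$ the leading coefficient satisfies
\[
\zeta^*\equiv\prod_i|H^i(Q_A)_\tors|^{(-1)^i}\big/\det(E,\ef^\bullet)\mod A^*.
\]
\end{prop}

\begin{proof}
Let $\eb$ be the given basis of $Q$. Over $\C((x))$ the complex $Q$ is acyclic. Taking for $\tilde\ec^i$ the basis of $C^i\oplus0$, we see that \eqref{detiso} sends $\eb$ to $\pm\zeta^{-1}$.

By the elementary divisor theorem there is a basis $\ee$ in which $Q$ is a direct sum of complexes $x^{e}:\C[[x]]\to\C[[x]]$ with $e\ge0$. Such a summand, placed in degrees $i$ and $i+1$, contributes $\C$ in these two degrees to $E_1,\dots,E_e$ and nothing to the later pages. It adds $(-1)^{i+1}e$ to both sides of the formula for the order.

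Let $u\in\C[[x]]^*$ be the ratio of $\eb$ to $\ee$ in $\det Q$. Then $\zeta^*=\pm u(0)^{-1}$. The composition $\det(Q/xQ)\to\det E_1\to\C$ sends $\ee$ to $\pm1$, and hence $\eb$ to $\pm1/\zeta^*$. Finally, apply the elementary divisor theorem to $Q_A$. It shows that modulo $A^*$ the first arrow sends $\eb$ to $\prod_i|H^i(Q_A)_\tors|^{(-1)^{i+1}}$ times $\ef^\bullet$.
\end{proof}

\section{Flows on generalized solenoids}

A generalized solenoid of dimension $n+1$ is a second countable Hausdorff space $X$ with charts $U_\alpha\cong B_\alpha\times T_\alpha$. Here $B_\alpha$ is an open ball in $\R^{n+1}$ and $T_\alpha$ is compact and totally disconnected. We write $\pi_\alpha:U_\alpha\to T_\alpha$ for the projection and call its fibres plaques. The chart changes are required to be smooth. This means that all derivatives in the direction of the balls exist and are continuous, cf.\ \cite{CC}, Chapter 11. The path components of $X$ are called sheets. The plaques give them the structure of smooth manifolds.

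We consider triples $(X,\Fh,\phi^t)$, where $\phi^t$ is a smooth flow with generator $Y$, and $\Fh$ is defined by a smooth closed one-form $\omega$ along the sheets with $\omega(Y)=1$. Thus the flow is transversal to $\Fh$ and maps leaves to leaves. We assume nothing about orientations or about the parity of $n$. Cohomology means sheaf cohomology.

\begin{defn}\label{adm}
The triple is called admissible if the following conditions hold.
\begin{itemize}
\item[\rm(P)] On some open cover, $\omega$ has primitives $h_\alpha$ whose differences are locally constant. We fix them, and a non-zero subgroup $\Lambda\subset\R$ containing the values of the differences. They define a class $\psi$ in $H^1(X,\Lambda)$ and hence in $H^1(X,\R)$.
\item[\rm(I)] There is a compact invariant set $K\subset X$ such that for each compact $N\subset X$ and each neighbourhood $V$ of $K$ we have $\phi^{-t}(N)\subset V$ for all large $t$.
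\item[\rm(T)] There are finitely many charts covering $K$, metrics $d_\alpha$ on their transversals $T_\alpha$, and constants $c_1,c_2>0$ with the following property. If $t\ge0$ and $x\in K\cap U_\alpha\cap\phi^{-t}U_\beta$, then for all $y,y'$ in some neighbourhood of $x$
\[
d_\beta(\pi_\beta\phi^ty,\pi_\beta\phi^ty')\le c_1e^{-c_2t}\,d_\alpha(\pi_\alpha y,\pi_\alpha y').
\]
\end{itemize}
\end{defn}

\begin{remark}\label{exs}\em
For a manifold, (P) and (T) always hold. For compact $X$, condition (I) holds with $K=X$. It also holds if $X=\overline X\setminus X_\infty$, where the flow extends to a compact space $\overline X$ and $X_\infty$ is an attractor; then $K$ is the dual repeller \cite{Co}. The flow may have fixed points in $X_\infty$. In the dictionary of \cite{D1} these are the infinite places.

If $\varphi$ is any smooth self-covering of a closed manifold $N$, then the suspension of the shift on $\varprojlim(N,\varphi)$ is admissible. Indeed, give two points in a fibre over $N$ the distance $2^{-j}$, where $j$ is the first level at which they differ. Chart changes preserve these distances and the shift halves them. These are the solenoids suggested in \cite{D1}, \S\,3.
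\end{remark}

We shall see after lemma \ref{chain} that $\Fix(\phi^\lambda)$ is non-empty for only finitely many $\lambda>0$ in each bounded interval, and that it is a compact subset of a finite union of sheets with their manifold topology. So it has a Fuller index $i(\lambda)\in\Q$, see \cite{Fu}. We put
\begin{equation}\label{zeta}
\zeta_R(s)=\exp\sum_{\lambda>0}i(\lambda)e^{-\lambda s}.
\end{equation}
The $j$-th iterate of a closed orbit $\gamma$, if non-degenerate, has index $\varepsilon_\gamma(j)/j$, where $\varepsilon_\gamma(j)$ is the sign of $\det(1-T_x\phi^{jl(\gamma)}\,|\,T_x\Fh)$. If all iterates are non-degenerate and the signs do not depend on $j$, then \eqref{zeta} is the Euler product $\prod_\gamma(1-e^{-sl(\gamma)})^{-\varepsilon_\gamma}$ of \cite{D1}.

\begin{constr}\em
We view $\Z[\Lambda]$ as the ring of finite sums $\sum n_\lambda e^{-\lambda s}$. A $\Z[\Lambda]$-module $W$ defines a local system $W_\psi$ on $X$. Its local sections are written $e^{sh_\alpha}w$ with $w\in W$, and they are glued by the factors $e^{s(h_\alpha-h_\beta)}$. For $\rho\in\C$, Taylor expansion and evaluation at $s=\rho$ make $\C[[s-\rho]]$ and $\C$ into such modules. We call the local systems $\Oh(\rho)$ and $\C(\rho)$. In the same way a subring $A\subset\C$ containing $e^{\rho\Lambda}$ gives a local system $A(\rho)$. The sequence
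\[
0\longrightarrow\Oh(\rho)\xrightarrow{\,s-\rho\,}\Oh(\rho)\longrightarrow\C(\rho)\longrightarrow0
\]
yields an exact couple, and so a spectral sequence $(E_r(\rho),D_r)$. With a suitable choice of sign,
\[
E^i_1(\rho)=H^i_c(X,\C(\rho)),\qquad D_1=\psi\cup\,,
\]
because $\Oh(\rho)/(s-\rho)^2$ is the extension of $\C(\rho)$ by itself with class $\pm\psi$. The spectral sequence depends only on $X$ and $\psi$. On a manifold its higher differentials are the Massey products $\langle\psi,\dots,\psi,\cdot\,\rangle$; they are written out in section \ref{sec:slow}.
\end{constr}

\section{Lichtenbaum's formula for admissible systems}

\begin{theorem}\label{main}
Let $(X,\Fh,\phi^t)$ be admissible. Then the groups $H^i_c(X,\Z)$ are finitely generated, they vanish for $i>\dim X$, and $H^i_c(X,\Z)\otimes\R=H^i_c(X,\R)$. The series in \eqref{zeta} converges absolutely for large $\RRe s$, and $\zeta_R$ is a quotient of two non-zero elements of $\Z[\Lambda]$. Moreover we have the following assertions:\\[0.15cm]
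{\bf a} For each $\rho\in\C$ the spaces $E_r(\rho)$ are finite dimensional, and they vanish for large $r$.\\[0.15cm]
{\bf b} $\displaystyle\ord_{s=\rho}\zeta_R(s)=\sum_{r\ge1}\sum_i(-1)^i\,i\dim E^i_r(\rho)$.\\[0.15cm]
{\bf c} Let $\ef^i$ be a basis of $H^i_c(X,\Z)/\tors$, and let $\nu$ be the sum of the integers in {\bf b} over all real $\rho>0$. Then
\[
\zeta_R^*(0)=(-1)^\nu\prod_i|H^i_c(X,\Z)_\tors|^{(-1)^i}\big/\,|\det(E(0),\ef^\bullet)| .
\]
{\bf d} Let $A\subset\C$ be a principal ideal domain containing $e^{\rho\Lambda}$. Then the $A$-modules $H^i_c(X,A(\rho))$ are finitely generated, and for bases $\ef^i$ modulo torsion
\[
\zeta_R^*(\rho)\equiv\prod_i|H^i_c(X,A(\rho))_\tors|^{(-1)^i}\big/\det(E(\rho),\ef^\bullet)\mod A^*.
\]
\end{theorem}

\begin{cor}\label{cor}
For an admissible system, \eqref{La} implies \eqref{Lb} and \eqref{Lc}.
\end{cor}

Indeed, \eqref{La} says that $E_2(0)=0$. If $\Lambda$ is generated by the logarithms of the primes dividing $N$, then {\bf d} applies at every integer $\rho$ with $A=\Z[1/N]$. It gives $\zeta_R^*(\rho)$ up to sign and powers of these primes.

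As a non-compact illustration, suspend the shift on $\varprojlim(\C^*,z\mapsto z^p)$ with return time $\log p$. The groups $H^i_c(X,\Z)$ are $\Z$, $\Z$, $\Z/(p-1)$ for $i=1,2,3$, and $D$ is multiplication by $\pm\log p$. We have $\zeta_R(s)=(1-p^{-s})/(1-p^{1-s})$. This is the zeta function of the multiplicative group over $\mathbb F_p$, with a simple zero at $s=0$ and $\zeta_R^*(0)=-\log p/(p-1)$.

The rest of the section proves theorem \ref{main}. We first choose a cross section. A dot denotes the derivative along the flow.

\begin{lemma}\label{section}
There are a smooth map $q$ from $X$ to a torus $\Theta=\R^k/\Z^k$, a linear form $\ell$ on $\R^k$ with $\ell(\Z^k)\subset\Lambda$, and a vector $v\in\R^k$ on no rational line, such that $q^*\ell=\psi$, $\ell(dq)=\omega$, $\ell(v)=1$, and $\dot q=v$ outside a compact set.
\end{lemma}

\begin{proof}
Choose a smooth $\chi:X\to[0,1]$ which is $0$ near $K$ and $1$ outside a compact set $N_0$. By (I) the function $b(x)=\int_0^\infty\chi(\phi^{-t}x)\,dt$ is smooth, and $\dot b=\chi$. The map $R(x)=\phi^{-b(x)}x$ is homotopic to the identity and is constant on orbit segments outside $N_0$. Every backward orbit meets $N_0$, so $R(X)=R(N_0)$ is compact.

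Let $N$ be a compact neighbourhood of $R(X)$. The cohomology of $N$ commutes with direct limits of coefficients, and $H^1(N,\Z)=[N,\R/\Z]$. Hence $\psi|_N=p^*\ell_0$ for a map $p$ from $N$ to a torus and a linear form $\ell_0$ with values in $\Lambda$ on the lattice. We may take $p$ smooth near $R(X)$. Then $q_0=p\circ R$ satisfies $q_0^*\ell_0=\psi$, and $\dot q_0$ has compact support. The primitives of $\omega$ and of $\ell_0(dq_0)$ define the same \v Cech class, so $\omega-\ell_0(dq_0)=d\xi$ for a smooth function $\xi$. For some $0\ne\lambda\in\Lambda$ take
\[
q=(q_0,\ \xi/\lambda,\ \sqrt2\,\xi/\lambda),\qquad\ell=(\ell_0,\lambda,0),\qquad v=(0,\ 1/\lambda,\ \sqrt2/\lambda).
\]
\end{proof}

The form $\ell$ equals $1$ on the compact set $\dot q(X)\cup\{v\}$. Hence some linear form $\ell'$ with integer coefficients is positive there. The zero set $M$ of $\ell'\circ q:X\to\R/\Z$ is then a global cross section, with return times bounded away from $0$ and $\infty$. By the implicit function theorem $M$ is a generalized solenoid of dimension $n$. Let $f$ be the return map and let $\tau(x)\in\R^k$ be the integral of $\dot q$ along the orbit from $x$ to $fx$. Then
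\[
q(fx)=q(x)+\tau(x),\qquad\ell(\tau(x))=\text{the return time of }x .
\]
Both $f$ and $\tau$ extend continuously to the one-point compactification $M^+=M\cup\{\infty\}$, with $\tau(\infty)=v/\ell'(v)$. If $M$ is compact, $\infty$ is an isolated point.

Fix a metric $d$ on $M^+$ and put $K_0=K\cap M$. Repeating charts from (T) if necessary, choose finitely many charts $V_\alpha\subset U_\alpha$ of $M$ with transversal coordinate $\pi_\alpha$, and compact sets $K_\alpha\subset K_0\cap V_\alpha$ whose relative interiors cover $K_0$.

We write $y\sim_\epsilon y'$ if $y=y'$ or if the two points are joined by a path in $M$ of diameter less than $\epsilon$. Note that a path inside a chart stays in one plaque. An $\epsilon$-chain is a sequence $(y_j)_{j\le0}$ with $d(y_j,K_0)<\epsilon$ and $y_{j}\sim_\epsilon fy_{j-1}$ for all $j$. The next lemma is our only use of (T).

\begin{lemma}\label{chain}
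For every $\eta>0$ there is $\epsilon>0$ such that any two $\epsilon$-chains with $d(y_j,y_j')<\epsilon$ for all $j\le 0$ satisfy $y_0\sim_\eta y_0'$.
\end{lemma}

\begin{proof}
Write $d_\alpha(y,y')$ for $d_\alpha(\pi_\alpha y,\pi_\alpha y')$. By (T) there is an $m$ such that
\begin{equation}\label{half}
d_\beta(f^my,f^my')\le\tfrac12d_\alpha(y,y')
\end{equation}
for $y,y'$ in a ball around any point of $K_\alpha\cap f^{-m}K_\beta$. By compactness the radius can be chosen independently of the point and of $\alpha,\beta$.

Let $\delta$ be a Lebesgue number of the cover $(K_\alpha)$. Choose $x_j\in K_0$ within $\epsilon$ of $y_j$, and $\alpha_j$ such that $K_{\alpha_j}$ contains the $\delta$-ball around $x_j$ in $K_0$. For small $\epsilon$ and $j\le-m$ we have $f^mx_j\in K_{\alpha_{j+m}}$. Moreover $y_{j+m}$ and $f^my_j$ lie on one plaque of $V_{\alpha_{j+m}}$, and so do $y'_{j+m}$ and $f^my'_j$. By \eqref{half} the bounded sequence $w_j=d_{\alpha_j}(y_j,y_j')$ satisfies $w_{j+m}\le w_j/2$. Hence $w_0=0$. The straight segment from $y_0$ to $y_0'$ in their common plaque has diameter less than $\eta$ if $\epsilon$ is small.
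\end{proof}

By (I) all periodic points of $f$ in $M$ lie in $K_0$. The compact set $\Fix(f^m|_M)$ is the disjoint union of the open and closed subsets
\[
Z_{m,a}=\Big\{x\in M:\ f^mx=x,\ \sum_{j=0}^{m-1}\tau(f^jx)=a\Big\},\qquad a\in\Z^k,
\]
of which only finitely many are non-empty. The orbits through $Z_{m,a}$ have the period $\ell(a)$, which is at least a fixed positive multiple of $m$. By lemma \ref{chain}, nearby fixed points of $f^m$ lie on one plaque. So $Z_{m,a}$ is compact in a manifold $M'$, the disjoint union of the finitely many sheets of $M$ which meet it. Let $i_{m,a}$ be the fixed point index of $f^m:M'\to M'$ at $Z_{m,a}$. We have justified the definition \eqref{zeta}, and
\begin{equation}\label{fuller}
i(\lambda)=\sum_{m\ge1}\ \sum_{\ell(a)=\lambda}\frac{i_{m,a}}m .
\end{equation}
Indeed, after a local perturbation in the sheets we may assume that the orbits in question are non-degenerate. An orbit which is run through $j$ times then has Fuller index $\varepsilon/j$, and it gives $m/j$ fixed points of $f^m$ of index $\varepsilon$.

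Let $\Ph$ be the compact convex set of probability measures on $M^+$ with the weak topology. We identify points with Dirac measures. The number $e_\mu(x)=\int d(x,y)\,d\mu(y)$ is the distance from $\mu$ to $x$ in the Kantorovich metric, which induces this topology.

\begin{lemma}\label{G}
The map $f$ extends to a continuous map $G$ from a neighbourhood of $M^+$ in $\Ph$ to $\Ph$ with the following properties.
\begin{itemize}
\item[\rm(i)] For every $\epsilon>0$ there is $\delta>0$ such that, if $e_\mu(x)<\delta$, each $y'\in\supp G\mu$ satisfies $y'\sim_\epsilon fy$ for some $y\in\supp\mu$ with $d(x,y)<\epsilon$. For $x$ in a fixed neighbourhood $V_\infty$ of $\infty$ one can take $y'=fy$.
\item[\rm(ii)] There is $\eta>0$ such that $G\mu$ is a Dirac measure whenever $\supp\mu$ lies within $\eta$ of $K_0$ and $y\sim_\eta y'$ for all $y,y'\in\supp\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
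We first cut off the tails of a measure. Put $\bar e_\mu=\int e_\mu\,d\mu$. If $\mu$ is not a Dirac measure, then $\max(2\bar e_\mu-e_\mu,0)\,\mu$ has mass at least $\bar e_\mu>0$. Let $\mu^\flat$ be its normalization. For Dirac measures put $\mu^\flat=\mu$. We have $\supp\mu^\flat\subset\supp\mu$. Since $\bar e_\mu\le2e_\mu(x)$ for every $x$, all $y\in\supp\mu^\flat$ satisfy
\begin{equation}\label{cut}
d(x,y)\le e_\mu(x)+e_\mu(y)\le5e_\mu(x).
\end{equation}
This shows that $\mu\mapsto\mu^\flat$ is continuous at the Dirac measures. Elsewhere continuity is clear.

Next we contract along plaques. Choose continuous $\chi_\alpha:M^+\to[0,1]$ with compact support in $V_\alpha$ and equal to $1$ near $K_\alpha$. Let $\mu$ have support of diameter at most $\delta'$, a small number, and put $c=\int\chi_\alpha\,d\mu$. If $c=0$ set $S_\alpha\mu=\mu$. If $\mu$ is supported in the closed $\delta'$-neighbourhood of $\supp\chi_\alpha$, use the coordinates $(b,t)$ of $V_\alpha$, put $\bar b=\int b\,d\mu$, and let $S_\alpha\mu$ be the image of $\mu$ under
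\[
(b,t)\longmapsto(b+c(\bar b-b),\,t).
\]
The two cases describe closed sets of measures which cover all possibilities, and the definitions agree on their intersection. So $S_\alpha$ is continuous. It fixes Dirac measures. It moves the points of the support along paths whose diameters tend to zero uniformly with $\delta'$. Hence the composition $S$ of all the $S_\alpha$, in some order, is defined on measures of sufficiently small support and has the same properties. We put
\[
G\mu=S(f_*\mu^\flat).
\]
Then (i) follows from \eqref{cut}, if $f(\overline V_\infty)$ avoids the supports of the $\chi_\alpha$.

For (ii), choose $\alpha$ such that $f(\supp\mu)$ is close to $K_\alpha$. Consider the measure to which $S_\alpha$ is applied in the computation of $G\mu$. If $\eta$ is small, then $\chi_\alpha=1$ on its support, and any two points of the support are joined by a path in $V_\alpha$. So this measure lives on one plaque, and $S_\alpha$ turns it into a Dirac measure. The remaining factors of $S$ fix it.
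\end{proof}

To keep track of $\psi$ we compactify $M$ by a torus. For $x\in M$ put $\hat x=(x,q(x))$ and
\[
\hM=\{\hat x:x\in M\}\cup(\{\infty\}\times\Theta)\ \subset\ \Ph\times\Theta .
\]
This set is compact, and $\hat f(x,\vartheta)=(fx,\vartheta+\tau(x))$ is a homeomorphism of it. By the choice of $v$, the map $\hat f$ has no periodic points at infinity.

Let $\chi$ be a continuous function with compact support in $M$ which is $1$ near $K_0$. Let $[\,\cdot\,]:\Theta\to\R^k$ be a continuous map with $[0]=0$ which is a section of the projection near $0$. We extend $\hat f$ to a neighbourhood of $\hM$ by
\[
F(\mu,\vartheta)=(G\mu,\ \vartheta+\hat\tau(\mu,\vartheta)),\qquad
\hat\tau(\mu,\vartheta)=\int\big(\tau(y)+\chi(y)[q(y)-\vartheta]\big)\,d\mu(y).
\]
The second term in the integral ensures that
\begin{equation}\label{graph}
F(y,\vartheta)=\widehat{fy}\quad\text{if $y\in M$ is near $K_0$ and $\vartheta$ is near $q(y)$.}
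\end{equation}
The space $\Ph\times\Theta$ is an absolute neighbourhood retract (ANR). We use the fixed point index for compact maps of metric ANRs, with its properties of excision, homotopy invariance and commutativity \cite{GD}.

\begin{prop}\label{attr}
{\rm(i)} The set $\hM$ has arbitrarily small open neighbourhoods $U$ with $F(\overline U)\subset U$ and $\bigcap_jF^j(\overline U)=\hM$.\\
{\rm(ii)} The index of $F^m$ at $\widehat Z_{m,a}=\{\hat x:x\in Z_{m,a}\}$ equals $i_{m,a}$.
\end{prop}

\begin{proof}
(i) We claim that if $\Wh$ is a small compact neighbourhood of $\hM$, then every backward orbit $z_j=(\mu_j,\vartheta_j)$, $j\le0$, of $F$ in $\Wh$ lies in $\hM$.

Choose a point of $\hM$ close to $z_j$ and let $x_j\in M^+$ be its first component. By lemma \ref{G}(i), the support of $\mu_j=G\mu_{j-1}$ is close to $fx_{j-1}$, and $fx_{j-1}$ is close to $x_j$. The errors tend to zero uniformly in $j$ as $\Wh$ shrinks.

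We may assume that $\overline V_\infty\cap K_0=\emptyset$. Take $\eta$ from lemma \ref{G}(ii) and the corresponding $\epsilon\le\eta$ from lemma \ref{chain}, decreased as needed. Let $V$ be the $\epsilon/2$-neighbourhood of $K_0$; it is disjoint from $V_\infty$. By (I) there is an $N$ such that $f^{-i}$ maps $M^+\setminus V_\infty$ into the $\epsilon/4$-neighbourhood of $K_0$ for $i\ge N$. For small $\Wh$ it follows that $x_j\notin V_\infty$ implies $x_{j-i}\in V$ for $N\le i\le2N$, and then by induction for all $i\ge N$. So there are two cases.

Suppose that all $x_j$ lie in $V_\infty$. Then $f^{-i}(\supp\mu_j)\subset\supp\mu_{j-i}$ stays away from $K_0$ for all $i\ge0$. By (I) we get $\supp\mu_j=\{\infty\}$, and so $z_j\in\hM$.

Otherwise $x_j\in V$ for all $j\le j_0$. For such $j$, lemma \ref{G}(i) extends any two points of $\supp\mu_j$ backwards to $\epsilon$-chains inside the supports, and these chains stay $\epsilon$-close to each other. By lemmas \ref{chain} and \ref{G}(ii), $\mu_{j+1}$ is a Dirac measure. By \eqref{graph} we get $z_j\in\hM$ for all sufficiently negative $j$, and hence for all $j$. This proves the claim.

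The rest is a standard argument, cf.\ \cite{Co}. Let $\Wh_j$ be the set of endpoints of orbit segments of length $j$ in $\Wh$. These compact sets decrease, and by the claim their intersection is $\hM$. Thus $F(\Wh_N)\subset\Wh$ for some $N$, so an orbit which stays in $\Wh$ for $N$ steps stays there forever. The initial points of such orbits form a compact neighbourhood $\Wh'$ of $\hM$ with $F(\Wh')\subset\Wh'$ and $F^j(\Wh')\subset\Wh_j$. On $\Wh'$ the function
\[
L(z)=\sum_{j\ge0}2^{-j}\sup_{i\ge j}\operatorname{dist}(F^iz,\hM)
\]
is continuous. It vanishes exactly on $\hM$, and elsewhere $L(Fz)<L(z)$. Take $U=\{L<c\}$ for small $c>0$.

(ii) Write $Z=Z_{m,a}$ and let $N$ be a compact neighbourhood of $Z$ in the manifold $M'$. Then $N$ embeds as a closed subset of $\Ph$. Since $M'$ is an ANR, the inclusion $N\to M'$ extends to a continuous map $p$ from a neighbourhood of $N$ in $\Ph$ to $M'$. For $z=(\mu,\vartheta)$ near $\widehat Z$ and $0\le u\le1$, let $z_u=(\mu_u,\vartheta_u)$ run along the short straight segment from $z$ to $\widehat{p(\mu)}$. Thus $\supp\mu_u\subset\supp\mu\cup\{p(\mu)\}$. Put $H_u(z)=F^m(z_u)$. We show that in a small neighbourhood of $\widehat Z$, independent of $u$, the fixed point set of $H_u$ is $\widehat Z$.

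Let $z$ be a fixed point close to $\hat x$, where $x\in Z$. Continuity of $p$ as a map to $M'$ gives $p(\mu)\sim_\epsilon x$. Let $y\in\supp\mu=\supp G^m\mu_u$. By lemma \ref{G}(i) we can trace $y$ backwards for $m$ steps, close to the orbit of $x$, to a point of $\supp\mu_u$. If this point lies in $\supp\mu$ we repeat the procedure. If it is $p(\mu)$ we continue with $f^{-1}x,f^{-2}x,\dots$. In either case $y$ is the end of an $\epsilon$-chain which stays $\epsilon$-close to the backward orbit of $x$. Here $\epsilon$ is as small as we wish.

By lemma \ref{chain} all points of $\supp\mu$ are joined to $x$ by short paths, and so is $p(\mu)$. By lemma \ref{G}(ii), $\mu=G^m\mu_u$ is therefore a Dirac measure $y$. Since $y$ is joined to $x$ by a short path, it lies in $N$. Hence $p(\mu)=y$, $\mu_u=y$ and $f^my=y$. Now \eqref{graph} gives $z=\hat y$, and $y\in Z$ because $Z$ is open in $\Fix(f^m)$.

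It follows that $H_0=F^m$ and $H_1$ have the same index at $\widehat Z$. The map $H_1$ is the composition of $(\mu,\vartheta)\mapsto p(\mu)\in M'$ with $y\mapsto\widehat{f^my}$. The composition in the opposite order equals $f^m$ near $Z$ in $M'$. Commutativity of the index gives the assertion.
\end{proof}

\begin{prop}\label{model}
There is a bounded complex $C^\bullet$ of finitely generated free $\Z[\Lambda]$-modules with an endomorphism $\Phi$ such that:
\begin{itemize}
\item[\rm(i)] For every $\Z[\Lambda]$-module $W$, the cone of $1-\Phi$ on $C^\bullet\otimes W$ has cohomology $H^\bullet_c(X,W_\psi)$. This is functorial in $W$ and compatible with connecting homomorphisms.
\item[\rm(ii)] $\det(1-\Phi\,|\,C^i)\to1$ as $\RRe s\to\infty$. For large $\RRe s$ the series in \eqref{zeta} converges absolutely and
\[
\zeta_R(s)=\prod_i\det(1-\Phi\,|\,C^i)^{(-1)^{i+1}} .
\]
\end{itemize}
\end{prop}

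\begin{proof}
Take $U$ as in proposition \ref{attr}, so small that $\ell\circ\hat\tau\ge c_0>0$ on $U$. Let $(g_j)$ be a dense sequence in the unit ball of $C_0(M,\R)$. The map $\mu\mapsto(2^{-j}\int g_j\,d\mu)_j$ embeds $\Ph$ as a compact convex subset of the Hilbert space $l^2$ and sends $\infty$ to $0$. Let $U'\subset l^2\times\Theta$ be the preimage of $U$ under the nearest point retraction onto $\Ph\times\Theta$. We extend $F$ and $\hat\tau$ to $U'$ by composing with this retraction. This changes no indices.

Let $\Pi$ be the orthogonal projection of $l^2$ to $\R^N$, and let $F_u$ be $F$ followed by $(1-u)\,\mathrm{id}+u\Pi$ in the first factor. For large $N$ all $F_u$ with $0\le u\le 1$ map $U'$ into a fixed compact subset of $U'$. Choose a compact polyhedral neighbourhood $P$ of $\overline{F_1(U')}$ in $U'\cap(\R^N\times\Theta)$. It contains the subpolyhedron $P_\infty=\{0\}\times\Theta$, on which $F_u=\hat f$. Put $g=F_1|_P$.

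On the fixed points of the homotopy $F_u^m$, the function $\sum_{j<m}\hat\tau\circ F_u^j$ is continuous with values in $\Z^k$. For $u=0$ its level sets are the $\widehat Z_{m,a}$, because all periodic points of $F$ lie in $\hM\setminus P_\infty$. By proposition \ref{attr}(ii), homotopy invariance and commutativity, the fixed points of $g^m$ at which this function equals $a$ have total index $i_{m,a}$.

Let $\tilde P\subset\R^N\times\R^k$ be the $\Z^k$-covering of $P$, and let $\tilde g$ be the lift of $g$ which adds $\hat\tau$ to the second coordinate. Triangulate $(P,P_\infty)$ with small mesh. A simplicial approximation of $g$, defined on an iterated subdivision, gives an endomorphism $\tilde g_\#$ of the finite free $\Z[\Z^k]$-complex $C_\bullet(\tilde P,\tilde P_\infty)$.

We use the Lefschetz--Hopf theorem in the form due to Reidemeister and Wecken, see \cite{Hus}. For a self-map of a finite polyhedron with a lift commuting with $\Z^k$, it says that the coefficient of $[a]$ in the alternating trace on the chains of the covering is the total index of those fixed points whose lifts are translated by $a$. We apply it to $P$ and to $P_\infty$, where there are no periodic points, and obtain
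\begin{equation}\label{trace}
\sum_i(-1)^i\tr\big(\tilde g_\#^m\,|\,C_i(\tilde P,\tilde P_\infty)\big)=\sum_ai_{m,a}[a].
\end{equation}
Put $C^\bullet=\operatorname{Hom}_{\Z[\Z^k]}(C_\bullet(\tilde P,\tilde P_\infty),\Z[\Lambda])$, where $[a]$ acts as $e^{-s\ell(a)}$. Let $\Phi$ be induced by $\tilde g_\#$.

Call the value of $\ell$ at the barycentre of a simplex of $\tilde P$ its height. If the mesh is small, $\tilde g_\#$ sends each simplex to a combination of simplices which are higher by at least $c_0/2$. Conjugate the matrix of $\Phi$ by the diagonal matrix formed from the $e^{-s\cdot\text{height}}$. Its entries become finite sums of terms $\pm e^{-\lambda s}$ with $\lambda\ge c_0/2$. So $\det(1-\Phi\,|\,C^i)\to1$, and the expansion $-\log\det(1-\Phi)=\sum_m\tr(\Phi^m)/m$ is an absolutely convergent Dirichlet series for large $\RRe s$. Together with \eqref{fuller} and \eqref{trace} this proves (ii).

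For (i), write $T(\cdot)$ for the mapping torus. All mapping tori below map to $\Theta$ by $[(\mu,\vartheta),t]\mapsto\vartheta+t\hat\tau(\mu,\vartheta)$, and so carry a local system associated with $W$ and $\ell$. The space $T(\hat f)$ is compact, and the complement of $T_\infty=T(\hat f|_{P_\infty})$ is $X$. On $X$ the map to $\Theta$ is homotopic to $q$. Hence
\[
H^\bullet_c(X,W_\psi)=H^\bullet(T(\hat f),T_\infty;W).
\]
The suspension semiflow $\Psi^t$ on $T(F|_{U'})$ preserves $T(\hat f)$. By proposition \ref{attr}(i) the image of $\Psi^t$ lies in any given neighbourhood of $T(\hat f)$ for large $t$. Every cohomology class on the compact set $T(\hat f)$ extends to a neighbourhood, and a class which vanishes on $T(\hat f)$ vanishes on a neighbourhood. Pulling back by $\Psi^t$, which is homotopic to the identity, shows that restriction from $T(F|_{U'})$ to $T(\hat f)$ is an isomorphism. By the five lemma the same holds relative to $T_\infty$.

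The homotopy $F_u$ gives a homotopy equivalence between $T(F|_{U'})$ and $T(F_1|_{U'})$. The inclusion of $T(g)$ in the latter space is a homotopy equivalence, since $F_1(U')\subset P$. We may also replace $g$ by its simplicial approximation. These are equivalences of pairs, and they lift to the $\Z^k$-coverings. Finally, the relative cellular cochain complex of the resulting mapping torus is the cone of $1-\Phi$ on $C^\bullet\otimes W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Finite generation and the comparison with real coefficients follow from proposition \ref{model}(i). The vanishing holds because $X$ has covering dimension $n+1$. The assertions on convergence and continuation follow from proposition \ref{model}(ii). By part (i), $E_r(\rho)$ is the Bockstein spectral sequence of the cone of $1-\Phi$ on $C^\bullet\otimes\C[[s-\rho]]$. Proposition \ref{alg} now gives {\bf a}, {\bf b} and {\bf d}. With $\rho=0$ and $A=\Z$ we obtain {\bf c} up to sign. The function $\zeta_R$ is real on the real axis and tends to $1$ at $+\infty$. So the sum $\nu$ is finite and the sign of $\zeta_R^*(0)$ is $(-1)^\nu$.
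\end{proof}

\section{Flows of slow growth}\label{sec:slow}

In this section $X$ is a closed oriented manifold, so every triple $(X,\Fh,\phi^t)$ is admissible. With respect to any Riemannian metric put
\[
\Gamma(t)=\int_X\Big\|\bigwedge\nolimits^{\!\bullet}(T_x\phi^t|_{T_x\Fh})\Big\|\,dx .
\]
As in \cite{D1}, let $\theta$ be the generator of $\phi^{t*}$ on the reduced leafwise cohomology $\bar H^\bullet_\Fh(X)$, and let $\det_\infty$ be the zeta-regularized determinant, with arguments in $(-\pi,\pi]$.

\begin{theorem}\label{slow}
{\bf a} If $\liminf_{t\to\infty}\Gamma(t)/t=0$, then \eqref{La}, \eqref{Lb} and \eqref{Lc} hold, the last one with the sign $+$.\\[0.15cm]
{\bf b} If the flow is isometric for a metric on $T\Fh$, then the functions $\det_\infty(s-\theta\,|\,\bar H^i_\Fh(X))$ exist and are entire, and
\[
\zeta_R(s)=\prod_i\det\nolimits_\infty(s-\theta\,|\,\bar H^i_\Fh(X))^{(-1)^{i+1}}.
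\]
\end{theorem}

The right hand side of the last formula is the definition of $\zeta_R$ used in the conditional theorem of \cite{D1}. For an isometric flow $\Gamma$ is bounded. So all conclusions of that theorem hold without its existence hypothesis.

\medskip
\begin{proof}
{\bf a} The sheaf $\C(\rho)$ is resolved by the differential forms with $d_\rho=d-\rho\,\omega\wedge\,$, and $\Oh(\rho)$ by power series of forms with $d-s\,\omega\wedge\,$. Thus a class in $E_r(\rho)$ is represented by a form $\beta_0$ for which there are $\beta_1,\dots,\beta_{r-1}$ with
\[
d_\rho\beta_j=\omega\wedge\beta_{j-1}\quad(0\le j<r),\qquad\beta_{-1}=0,
\]
and $D_r[\beta_0]=[\omega\wedge\beta_{r-1}]$. Let $(\beta_k')$ be such a sequence for $-\rho$, with $\deg\beta+\deg\beta'=n$. Put
\[
I_{j,k}(t)=\int_X\omega\wedge\phi^{t*}\beta_j\wedge\beta_k' .
\]
Stokes' theorem for $\beta_j\wedge\beta'_k$ gives $I_{j-1,k}(0)=-I_{j,k-1}(0)$, and so $I_{r-1,0}(0)=\pm I_{0,r-1}(0)$. This says that the differentials $D_r$ for $\rho$ and $-\rho$ are adjoint up to sign under integration. Starting from Poincar\'e duality, it follows by induction that integration pairs $E_r(\rho)$ and $E_r(-\rho)$ perfectly. Hence, if $D_r\ne0$ on $E_r(\rho)$, we can choose the two sequences so that $I_{0,r-1}(0)\ne0$.

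By Cartan's formula the Lie derivative $L_Y\beta_j$ equals $\rho\beta_j+\beta_{j-1}$, modulo exact forms and multiples of $\omega$. The forms $\omega\wedge\beta'_k$ are closed. Therefore $\frac d{dt}I_{j,k}=\rho I_{j,k}+I_{j-1,k}$. So $I_{r-1,r-1}(t)$ is $e^{\rho t}$ times a polynomial of degree exactly $r-1$. It is also $O(\Gamma(t))$.

Under our hypothesis this is impossible if $\rho>0$, and also if $\rho=0$ and $r\ge2$. By theorem \ref{main}{\bf a} we get $E_1(\rho)=0$ for $\rho>0$ and $E_2(0)=0$. Thus $\nu=0$, and theorem \ref{main} gives the assertion.

{\bf b} We may assume that $X$ is connected, and we complexify. Extend the metric so that $Y$ is a unit normal to $\Fh$. We use two facts which are also used in \cite{D1}. First, $\bar H^i_\Fh(X)=\Ker\Delta^i_\Fh$ for the leafwise Laplacian \cite{AK}. Secondly, $\theta$ is skew-symmetric on this space, with pure point spectrum of finite multiplicities \cite{DS}, Theorem 2.6. Let $\Hh^i_\rho$ be the eigenspace for $\rho\in\C$ and $m_i(\rho)$ its dimension.

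For leafwise forms $\beta,\beta'$ we have
\[
d_\rho(\beta+\omega\wedge\beta')=d_\Fh\beta+\omega\wedge((\theta-\rho)\beta-d_\Fh\beta').
\]
Since $\theta=-\theta^*$ commutes with $d_\Fh$ and $d_\Fh^*$, the Laplacian of $d_\rho$ acts on both components as $\Delta_\Fh+(\theta-\rho)^*(\theta-\rho)$. As in \cite{D1} for $\rho=0$, it follows that
\begin{equation}\label{hodge}
H^i(X,\C(\rho))=\Hh^i_\rho\oplus\omega\wedge\Hh^{i-1}_\rho .
\end{equation}
So $E_2(\rho)=0$, and theorem \ref{main}{\bf b} gives
\begin{equation}\label{div}
\ord_{s=\rho}\zeta_R(s)=\sum_i(-1)^{i+1}m_i(\rho).
\end{equation}

The closure of the flow in the isometry group is a torus which preserves $\omega$. Its Lie algebra contains a vector field $Y'$ close to $Y$ whose flow has a period $t_0>0$. The function $c=\omega(Y')$ is a positive constant. The identity $d_\rho\iota_{Y'}+\iota_{Y'}d_\rho=L_{Y'}-\rho c$ shows that the flow of $Y'$ acts on $H^\bullet(X,\C(\rho))$ by $e^{\rho ct}$. Hence $m_i(\rho)=0$ unless $\rho=\rho_j:=2\pi\sqrt{-1}\,j/L$ with $j\in\Z$, where $L=ct_0$.

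By proposition \ref{model} the dimensions in \eqref{hodge} are determined by the vanishing at $\rho$ of finitely many minors, which lie in $\Z[\Lambda]$. As a function of $j$, the value of a minor at $\rho_j$ is a finite sum $\sum_l n_lz_l^j$ with $z_l\in\C^*$. By the Skolem--Mahler--Lech theorem \cite{Lech}, its zero set in $\Z$ is the union of a finite set and finitely many residue classes. So for all but finitely many $j$ the number $m_i(\rho_j)$ agrees with a function $\bar m_i(j)$ of some period $N$.

For $b>0$, Lerch's formula gives the value $1-e^{-bw}$ for the regularized product of the numbers in $w+(2\pi\sqrt{-1}/b)\Z$, cf.\ \cite{D2}, \S\,4. Hence the determinant exists, and
\[
\det\nolimits_\infty(s-\theta\,|\,\bar H^i_\Fh(X))=R_i(s)\prod_{j=0}^{N-1}\big(1-e^{-(s-\rho_j)L/N}\big)^{\bar m_i(j)},
\]
where $R_i$ is a quotient of monic polynomials which accounts for the exceptional $j$. This function has the divisor $m_i\ge0$, so it is entire.

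By \eqref{div} the alternating product divided by $\zeta_R$ has no zeros or poles. It has order at most one, so it equals $e^{as+b}$. For real $s\to+\infty$ it is asymptotic to $s^e$ for some $e\in\Z$. This forces $a=e=0$ and $e^b=1$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

The growth condition in theorem \ref{slow} cannot be relaxed to $\Gamma(t)=O(t)$. For the suspension of the automorphism $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of the two-torus, $\Gamma$ grows linearly. All Lefschetz numbers vanish, so $\zeta_R=1$. The Betti numbers are $1,2,2,1$, so the right hand side of \eqref{Lb} is $-1$.

On solenoids the natural substitute for isometry is conformality with the factor $e^t$, as for the systems attached to elliptic curves, cf.\ \cite{D2}, \cite{Le}. This does not make the higher differentials vanish.

\begin{prop}
There is a compact admissible system of dimension three, whose leaves are copies of $\C$ with a flat metric $g_\Fh$ satisfying $\phi^{t*}g_\Fh=e^tg_\Fh$, for which \eqref{La} and \eqref{Lb} are false.
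\end{prop}

\begin{proof}
On a wedge of three oriented circles $a,b,c$ of length one consider the map $\sigma$ of constant slope $5$ given by
\[
a\mapsto aabca,\qquad b\mapsto abbca,\qquad c\mapsto aacca .
\]
It maps a neighbourhood of the vertex to an arc. Hence its inverse limit $M_1$ is a one-dimensional generalized solenoid, with arc length as a coordinate, cf.\ \cite{Wi}, \cite{AP}. Metrize the fibres of $M_1\to\R/\Z$ as in remark \ref{exs}. The shift halves small distances. If two points agree at level $j$, then after sliding both by the same length less than one they still agree at level $j-1$, because all three words begin and end with $a$. This gives the estimate in (T).

Let $M_2$ be the $5$-adic solenoid, let $f$ be the product of the shifts on $M=M_1\times M_2$, and let $X$ be the suspension with return time $\log25$. It is admissible. The sheets of $M$ are Euclidean planes, and $f$ multiplies their metric $g_0$ by $25$. Thus $e^tg_0$ on the fibre at time $t$ defines $g_\Fh$.

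On the homology of the wedge, $\sigma$ fixes $a-b$ and sends $c-a$ to $(c-a)+(a-b)$. Its third eigenvalue is $5$. So the eigenvalue $1$ of $f^*$ has one Jordan block of size one in $H^0(M,\R)$, one of size two in $H^1(M,\R)$, and none in $H^2(M,\R)$. By the Wang sequence $X$ has the Betti numbers $1,2,1,0$. The right hand side of \eqref{Lb} is therefore $0$.

The trace of $\sigma^m$ on $H_1$ is $5^m+2$, and it counts the fixed points with the vertex taken twice. Hence $f^m$ has $(5^m+1)(5^m-1)$ fixed points, all of index one, and
\[
\zeta_R(s)=\frac{1-25^{-s}}{1-25^{1-s}} .
\]
This function vanishes at $s=0$. So \eqref{Lb} fails, and by corollary \ref{cor} so does \eqref{La}.
\end{proof}

We turn to the three conditions in definition \ref{adm}. The suspension of a non-trivial translation of $\R^2$ satisfies (P) and (T), with $K=\emptyset$. The suspension of $x\mapsto x+1$ on the $2$-adic integers satisfies (P) and (I). In both cases $\zeta_R=1$, while \eqref{La} holds and the right hand side of \eqref{Lb} is $-1$. So neither (I) nor (T) can be omitted.

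Without (P) there is no class $\psi$. One might still hope for some spectral sequence which starts from $H^\bullet(X,\R)$, ends at zero, and gives the order as in theorem \ref{main}{\bf b}. If $X$ has the real cohomology of a circle, any such spectral sequence predicts a pole at $s=0$. The last example excludes this. It uses the transfer operators of Blaschke products, whose spectra were determined in \cite{BJS}.

\begin{prop}
There is a compact three-dimensional system satisfying {\rm(I)} and {\rm(T)}, with the real cohomology of a circle, such that $\zeta_R$ is meromorphic on $\C$ and vanishes at $s=0$.
\end{prop}

\begin{proof}
On the unit circle put
\[
B(z)=z\,\frac{2z+1}{z+2},\qquad r(z)=1-\tfrac13(z+z^{-1})>0 .
\]
The map $B$ is expanding of degree two. Let $f$ be the shift on the inverse limit of the self-covering $(w,z)\mapsto(w^2,B(z))$ of the two-torus, and let $X$ be its suspension with return time $r$. Since $f^{-1}$ contracts the sheets, the form $\omega=dt+\sum_{j\ge1}d(r\circ f^{-j})$ is smooth and closed. It is invariant under $(x,t)\mapsto(fx,t-r(x))$, and so defines $\Fh$. Condition (T) holds as in remark \ref{exs}. In positive degrees $f^*$ has only the eigenvalues $2$ and $4$. So $X$ has the real cohomology of a circle.

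For $i=0,1$ let $\Lh_{i,s}\beta=B_*(e^{-sr}\beta)$, acting on the Hardy space of holomorphic $i$-forms on a thin annulus which is symmetric under $z\mapsto1/z$. Here $B_*$ is the sum over the inverse branches. These operators are of trace class and entire in $s$, and
\[
\tr\Lh_{i,s}^m=\sum_{|z|=1,\ B^mz=z}e^{-sr_m(z)}\,\frac{(B^m)'(z)^{1-i}}{(B^m)'(z)-1},\qquad r_m=\sum_{j<m}r\circ B^j ,
\]
see \cite{Ru}, \cite{BJS}. The first circle contributes $2^m-1$ fixed points, and all fixed points of $f^m$ have index one. With $d_i(s,u)=\det(1-u\Lh_{i,s})$ we obtain
\begin{equation}\label{four}
\zeta_R(s)=\frac{d_0(s,1)\,d_1(s,2)}{d_1(s,1)\,d_0(s,2)} .
\end{equation}
The fixed points of $B^m$ off the circle are $0$ and $\infty$, both with multiplier $2^{-m}$. The holomorphic fixed point formula on the sphere gives $\tr\Lh^m_{1,0}=1+2\sum_{j\ge1}2^{-jm}$, and hence $\tr\Lh^m_{0,0}=2^m+2\sum_{j\ge1}2^{-jm}$. So $1/2$ is a double eigenvalue of both operators, $1$ is a simple eigenvalue of $\Lh_{1,0}$, and $d_0(0,1)\ne0$.

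A simple eigenvalue with eigenvector $\beta$ and left eigenfunctional $J$ has logarithmic derivative $-J(r\beta)/J(\beta)$ at $s=0$. For the eigenvalue $1$ we have $\beta=dz/z$ and $J=\oint$, so the quotient $J(r\beta)/J(\beta)$ is $1$. Thus $d_1(s,1)$ has a simple zero.

All $\Lh_{i,s}$ commute with $z\mapsto1/z$. From $B_*1=2$ and $B_*z^{\pm1}=\frac12(z^{\pm1}-1)$ we find the following eigenvectors for $1/2$:
\[
u_-=z^{-1}-z,\qquad u_+=z^{-1}+z+\tfrac23,\qquad du_-,\qquad du_+ .
\]
So this eigenvalue is simple on the even and on the odd part, in each degree. Let $\kappa$ be the Koenigs function on the unit disc, with $\kappa\circ B=\kappa/2$. From $B(z)=\frac12z+\frac34z^2+\cdots$ we get $\kappa=z+3z^2+\cdots$. Left eigenfunctionals are $J(\beta)=\oint\beta\,d\kappa$ in degree zero and $J(\beta)=\oint\kappa\beta$ in degree one, the integrals being taken just inside the unit circle. The residues at $z=0$ give
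\[
\frac{J(ru_-)}{J(u_-)}=-1,\qquad\frac{J(ru_+)}{J(u_+)}=-\frac{11}9,\qquad\frac{J(r\,du_\pm)}{J(du_\pm)}=0 .
\]
Hence $d_0(s,2)$ vanishes to order exactly two at $s=0$, and $d_1(s,2)$ to order at least four. By \eqref{four} we have $\ord_{s=0}\zeta_R(s)\ge4-2-1=1$.
\end{proof}

\end{document}
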